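\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\epsilon}{\varepsilon}

\title[Fractional parts of powers: a short proof]{A short proof of a theorem of
Bugeaud, Liao and Rams on fractional parts of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\|\cdot\|$ for the distance to the nearest integer. Bugeaud, Liao and Rams
estimated the local Hausdorff dimension of the set of $x$ such that
$\|f_n(x)-y_n\|<f_n(x)^{-\tau}$ infinitely often, for sequences of functions
modelled on $f_n(x)=x^n$. We give a short, self-contained proof of their theorem,
in which one application of the pigeonhole principle replaces the Cantor set and
the mass distribution. The proof also removes one of their hypotheses and shows
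that their upper bound is always the exact value.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\|\cdot\|$ is the distance to the nearest integer and $\dim_H$ is the
Hausdorff dimension. By a theorem of Koksma \cite{Kok} from 1935, the powers of
almost every $x>1$ are uniformly distributed modulo one. The numbers whose powers
come exponentially close to integers were considered in 1967 by Mahler and
Szekeres \cite{MS}, and the dimensions of the corresponding sets were computed in
2008 by Bugeaud and Dubickas \cite{BD}. In 2017, Bugeaud, Liao and Rams \cite{BLR}
extended this computation to arbitrary moving targets.

\begin{thm}[{\cite[Theorem 1]{BLR}}]\label{powers}
Given $b>1$ and a real sequence $y=(y_n)_{n\ge1}$, let $E(b,y)$ be the set of
$x>1$ such that $\|x^n-y_n\|<b^{-n}$ for infinitely many $n$. Then
\[
\lim_{\epsilon\to0}\dim_H\big([v-\epsilon,v+\epsilon]\cap E(b,y)\big)
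=\frac{\log v}{\log(bv)}\qquad(v>1).
\]
\end{thm}

They derive this from their main theorem, whose setting is the following. Let $I$
be an open interval and let $f=(f_n)_{n\ge1}$ be a sequence of $C^1$ functions
with $f_n>1$ and $f_n'>1$ on $I$. For a real sequence $y$, for $\tau>0$ and for
$v\in I$, write
\[
E(f,y,\tau):=\{x\in I:\|f_n(x)-y_n\|<f_n(x)^{-\tau}\text{ for infinitely many }n\},
\]
\[
\ell(v):=\liminf_{n\to\infty}\frac{\log f_n(v)}{\log f_n'(v)},\qquad
u(v):=\limsup_{n\to\infty}\frac{\log f_n(v)}{\log f_n'(v)}.
\]
The derivatives are subject to a regularity condition,
\begin{equation}\label{reg}
\lim_{r\to0}\ \limsup_{n\to\infty}\ \sup_{x,z\in I,\ |x-z|<r}
\frac{\log f_n'(x)}{\log f_n'(z)}=1,
\end{equation}
and to a growth condition,
\begin{equation}\label{growth}
\sum_{n\ge1}f_n'(x)^{-\kappa}<\infty\qquad\text{for all $\kappa>0$ and $x\in I$}.
\end{equation}
We prove the main theorem of \cite{BLR} in the following form, where $1/\infty=0$.

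\begin{thm}\label{general}
Assume \eqref{reg} and \eqref{growth}. For every real sequence $y$, every $\tau>0$
and every $v\in I$,
\[
\lim_{\epsilon\to0}\dim_H\big([v-\epsilon,v+\epsilon]\cap E(f,y,\tau)\big)
=\frac1{1+\tau\ell(v)}.
\]
\end{thm}

The original statement \cite[Theorem 3]{BLR} concerns $\tau>1$. It gives this
equality when the $f_n$ are linear. For other $f_n$, it assumes in addition that
\begin{equation}\label{extra}
\sup_{n\ge1}\frac{\log f_{n+1}'(x)}{\log f_n'(x)}<\infty\qquad(x\in I),
\end{equation}
and it places the limit between $1/(1+\tau u(v))$ and $1/(1+\tau\ell(v))$. Since
$\ell(v)\le u(v)$, Theorem \ref{general} contains both assertions. The version
with a variable exponent \cite[Corollary 4]{BLR} becomes an equality as well.

\begin{cor}\label{variable}
Assume \eqref{reg} and \eqref{growth}. Let $\tau:I\to(0,\infty)$ be continuous,
and define $E(f,y,\tau)$ with the exponent $\tau(x)$ in place of $\tau$. Then, for
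every $v\in I$,
\[
\lim_{\epsilon\to0}\dim_H\big([v-\epsilon,v+\epsilon]\cap E(f,y,\tau)\big)
=\frac1{1+\tau(v)\ell(v)}.
\]
\end{cor}

The upper bound in Theorem \ref{general} comes from the natural cover, here as in
\cite{BLR}. The difficulty lies in the lower bound. Bugeaud, Liao and Rams build a
Cantor set along a subsequence $(n_i)$, put a measure on it and estimate the local
dimensions of that measure. Their subsequence has to grow fast enough for the
earlier levels to be negligible, yet slowly enough for the distortion of
$f_{n_{i+1}}$ on the intervals of level $i$ to be controlled. This is where
\eqref{extra} and $u(v)$ enter.

Another route is the mass transference principle of Beresnevich and Velani
\cite{BV}. It is used in \cite{BD} and, for $f_n(x)=\alpha^nx$, in recent work of
Holland and Wilson \cite{HW}. The statement of Lemma \ref{tool} below follows from
that principle, so Theorem \ref{general} could be obtained from it too. The Cantor
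set and its measure are then moved into the proof of the principle. Shorter proofs
of mass transference theorems are now known. Persson \cite{Pe} combines Vitali's
covering lemma, Riesz energies and Falconer's theory of sets with large
intersection \cite{Fa}. Eriksson-Bique \cite{EB} and He \cite{He} first establish
general theorems which carry lower bounds for Hausdorff content over to limsup
sets.

Our proof uses none of these tools. We take a cover whose $s$-dimensional sum is
small and find, by nested intervals, a point that it misses. This strategy is
classical; compare Jarn\'\i k \cite{Ja} and Baker and Schmidt \cite{BaSc}. The
simplification, which we have not found in the literature, is in the inductive
step. We only ask that the uncovered part of the current interval have positive
Lebesgue measure, and we separate the candidates for the next interval by
uncovered points. No interval of the cover can then meet two candidates. Hence
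there is no need to sort the cover by size, and no estimate is carried from one
step to the next.

\section{Basic tools}

The first lemma of this section bounds the dimension of a limsup set from below.
The second compares $f_n$ and $f_n'$ near $v$ with their values at $v$. We write
$|X|$ for the Lebesgue measure of $X$.

\begin{lem}\label{tool}
Let $J$ be a compact interval of positive length and let $0<s\le1$. For $n$ in an
infinite set of positive integers, let $A_n\subset J$ and $\delta_n,r_n>0$ be
given, with
\[
\delta_n\to0\qquad\text{and}\qquad r_n^s/\delta_n\to\infty.
\]
Suppose that every closed subinterval of $J$ of length $\delta_n$ contains a
closed interval of length at least $r_n$ which lies in $A_n$. Then the set $A$ of
points belonging to infinitely many $A_n$ satisfies $\dim_HA\ge s$.
\end{lem}

\begin{proof}
Suppose that $\dim_HA<s$. Then $A$ is covered by countably many open intervals
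$U_i$ with $\sum_i|U_i|^s<|J|^s$. The set $K:=J\setminus\bigcup_iU_i$ is compact
and disjoint from $A$. Call a closed interval $C\subset J$ \emph{good} if
$|C\cap K|>0$. Since $(\sum t_i)^s\le\sum t_i^s$ for $t_i\ge0$,
\begin{equation}\label{good}
C\text{ is good whenever }\sum_{i:\ U_i\cap C\ne\emptyset}|U_i|^s<|C|^s.
\end{equation}
In particular, $J$ is good. We claim that, \emph{if $C$ is good, then $C\cap A_n$
contains a good interval for all large $n$}.

Let $x_0:=\min(C\cap K)$, and let $x_j$ be the least point of $C\cap K$ with
$x_j\ge x_{j-1}+\delta_n$, for as long as there is one. This gives points
$x_0<\dots<x_N$. The intervals $[x_j,x_j+\delta_n)$ cover $C\cap K$, so
$(N+1)\delta_n\ge|C\cap K|$. Therefore, for large $n$,
\[
Nr_n^s\ge\big(|C\cap K|-\delta_n\big)\,r_n^s/\delta_n>|J|^s.
\]
For $1\le j\le N$, choose a closed interval $T_j\subset[x_{j-1},x_j]\cap A_n$ with
$|T_j|\ge r_n$. An interval which meets $T_j$ and $T_k$, where $j<k$, contains the
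point $x_j\in K$. So each $U_i$ meets at most one of $T_1,\dots,T_N$. By the
pigeonhole principle, there is a $j$ with
\[
\sum_{i:\ U_i\cap T_j\ne\emptyset}|U_i|^s\le\frac{|J|^s}N<r_n^s\le|T_j|^s.
\]
By \eqref{good}, this $T_j$ is good, which proves the claim.

Repeated use of the claim gives indices $n_1<n_2<\cdots$ and good intervals
$J\supset C_1\supset C_2\supset\cdots$ with $C_k\subset A_{n_k}$. The sets
$C_k\cap K$ are compact, non-empty and nested, so they have a common point. This
point lies in $A\cap K$, a contradiction.
\end{proof}

Now fix $v\in I$ and define $q_n$ and $\ell_n$ by
\[
f_n'(v)=q_n,\qquad f_n(v)=q_n^{\ell_n}.
\]
Thus $\ell(v)=\liminf\ell_n$, and \eqref{growth} implies that $q_n\to\infty$.

\begin{lem}\label{compare}
Assume \eqref{reg} and \eqref{growth}, and let $0<\eta<1$. If $\epsilon>0$ is
small enough, then for all large $n$ and all $x\in[v-\epsilon,v+\epsilon]$,
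\begin{equation}\label{bounds}
q_n^{1-\eta}\le f_n'(x)\le q_n^{1+\eta},\qquad
q_n^{\ell_n-\eta}\le f_n(x)\le q_n^{\ell_n+\eta}.
\end{equation}
Moreover, $\ell(v)\ge1$.
\end{lem}

\begin{proof}
By \eqref{reg}, if $\epsilon$ is small and $n$ is large, then
$q_n^{1-\eta/3}\le f_n'\le q_n^{1+\eta/3}$ on $[v-2\epsilon,v+2\epsilon]\subset I$.
This gives the bounds for $f_n'$. For $x,z\in[v-\epsilon,v+\epsilon]$, it also
gives
\begin{equation}\label{size}
f_n(z)\ge f_n(z)-f_n(z-\epsilon)\ge\epsilon q_n^{1-\eta/3},\qquad
|f_n(x)-f_n(z)|\le2\epsilon q_n^{1+\eta/3}.
\end{equation}
Hence $f_n(x)/f_n(z)\le1+2q_n^{2\eta/3}\le q_n^\eta$ for large $n$. Taking first
$z=v$ and then $x=v$ gives the bounds for $f_n$. Finally, the first part of
\eqref{size} with $z=v$ shows that $\ell(v)\ge1-\eta/3$, and $\eta$ is arbitrary.
\end{proof}

\section{Asymptotic approximation}

We first deduce the other two statements from Theorem \ref{general}, as is done in
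\cite{BLR}. In Corollary \ref{variable}, take constants
$0<\tau_1<\tau(v)<\tau_2$. Since $f_n>1$, the inclusions
\[
E(f,y,\tau_2)\subset E(f,y,\tau)\subset E(f,y,\tau_1)
\]
hold in a neighbourhood of $v$. It remains to apply Theorem \ref{general} and to
let $\tau_1,\tau_2\to\tau(v)$.

For Theorem \ref{powers}, take $f_n(x)=x^n$, for $n\ge2$, on $I=(w,\infty)$, where
$1<w<v$. Then \eqref{growth} holds and $\ell(v)=1$. Condition \eqref{reg} holds
because
\[
\frac{\log f_n'(x)}{\log f_n'(z)}=\frac{\log n+(n-1)\log x}{\log n+(n-1)\log z}
\le1+\frac{|x-z|}{\log w}\qquad(x,z\in I).
\]
For $\tau(x)=\log b/\log x$ we have $f_n(x)^{-\tau(x)}=b^{-n}$, so Corollary
\ref{variable} gives the value $1/(1+\tau(v))=\log v/\log(bv)$.

\begin{proof}[Proof of Theorem \ref{general}]
For small $\epsilon>0$, put
\[
J:=[v-\epsilon,v+\epsilon],\qquad
A_n:=\{x\in J:\|f_n(x)-y_n\|<f_n(x)^{-\tau}\}.
\]
The set of points belonging to infinitely many $A_n$ is
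$E_\epsilon:=J\cap E(f,y,\tau)$. Its dimension is monotone in $\epsilon$, so
$D:=\lim_{\epsilon\to0}\dim_HE_\epsilon$ exists.

\medskip
\noindent{\bf Lower bound}:
Only the case $\ell(v)<\infty$ needs a proof. Let $a>\ell(v)$ and
$0<s<1/(1+\tau a)$. Choose $\eta\in(0,1)$ such that
\[
\ell(v)+\eta<a,\qquad s(1+\eta+\tau a)<1-\eta,
\]
and let $\epsilon$ be small enough for Lemma \ref{compare}. There are infinitely
many $n$ for which \eqref{bounds} holds and $\ell_n+\eta\le a$. We consider only
these $n$, so that $f_n\le q_n^a$ on $J$. Put
\[
\delta_n:=2q_n^{-(1-\eta)},\qquad r_n:=q_n^{-(1+\eta+\tau a)}.
\]
Then $\delta_n\to0$ and, by the choice of $\eta$, $r_n^s/\delta_n\to\infty$.

Let $L\subset J$ be a closed interval of length $\delta_n$. By \eqref{bounds}, the
closed interval $f_n(L)$ has length at least $2$, so it contains
$[t-\frac12,t+\frac12]$ for some $t\in y_n+\mathbb Z$. Since
$f_n'\le q_n^{1+\eta}$ on $J$, the set
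\[
\{x\in L:|f_n(x)-t|\le\tfrac12q_n^{-\tau a}\}
\]
is a closed interval of length at least $r_n$. It lies in $A_n$, because
$q_n^{-\tau a}\le f_n^{-\tau}$ on $J$. Lemma \ref{tool} gives
$\dim_HE_\epsilon\ge s$. This holds for all small $\epsilon$, so $D\ge s$. Letting
$s\to1/(1+\tau a)$ and then $a\to\ell(v)$, we get $D\ge1/(1+\tau\ell(v))$.

\medskip
\noindent{\bf Upper bound}:
Recall that $1\le\ell(v)\le\infty$. Let $0<a<\ell(v)$ and $s>1/(1+\tau a)$. Choose
$\eta\in(0,1)$ such that
\[
a+\eta<\ell(v),\qquad\kappa:=s(1-\eta+\tau a)-(1+\eta)>0,
\]
and let $\epsilon$ be small enough for Lemma \ref{compare}. For all large $n$,
\eqref{bounds} holds and $f_n\ge q_n^a$ on $J$. Every $x\in A_n$ then satisfies
\[
|f_n(x)-t|<q_n^{-\tau a}<1
\]
for some $t\in y_n+\mathbb Z$. Since $|f_n(J)|\le2\epsilon q_n^{1+\eta}$, at most
$(2\epsilon+3)q_n^{1+\eta}$ values of $t$ occur. For each of them, the solutions
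$x\in J$ form an interval of length at most $2q_n^{-(1-\eta+\tau a)}$. For large
$m$, the intervals so obtained from all $n\ge m$ cover $E_\epsilon$, and the
$s$-th powers of their lengths add up to at most
\[
2^s(2\epsilon+3)\sum_{n\ge m}q_n^{-\kappa}.
\]
By \eqref{growth}, this tends to $0$ as $m\to\infty$. Hence
$D\le\dim_HE_\epsilon\le s$. Letting $s\to1/(1+\tau a)$ and then $a\to\ell(v)$, we
get $D\le1/(1+\tau\ell(v))$.
\end{proof}

\end{document}
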